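\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,mathtools,booktabs}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\of}{\mathcal{O}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tors}{Tors}
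\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{im}

\title{Torsion in the cohomology of Hilbert cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a compact complex manifold or a smooth quasi-projective variety, of
any dimension. We prove that the Hilbert scheme of three points on $X$ has
$p$-torsion in its integral cohomology exactly when $X$ does. With theorems of
Macdonald and Totaro, this shows that every smooth Hilbert scheme of points on a
projective manifold with torsion-free cohomology has torsion-free cohomology.
The proof uses a Chern class of the tautological bundle to kill the torsion of
the symmetric product.
\end{abstract}

\maketitle

\section{Introduction}

The Hilbert scheme $X^{[a]}$ of $a$ points on a complex manifold $X$ of
dimension $n$ is smooth precisely when $n\leq 2$ or $a\leq 3$, see
\cite{Cheah98}. In these cases its Betti numbers have long been known
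\cite{Cheah96,Gottsche,Macdonald}. Its integral cohomology is harder to
understand, and the first problem is to decide whether $X^{[a]}$ has
torsion-free cohomology when $X$ does. The same statement for the symmetric
product $\Sym^aX$ is false. For Hilbert schemes it was proved by Macdonald for
curves \cite{Macdonald}, by Markman for projective Poisson surfaces
\cite{Markman}, and by Totaro for all projective surfaces \cite{Totaro20}. In
arbitrary dimension it was proved by Totaro for $a=2$ \cite{Totaro16}.

These results leave one family of smooth Hilbert schemes of projective
manifolds, the \emph{Hilbert cubes} $X^{[3]}$ with $n\geq3$. Their rational
motive was studied by Shen and Vial \cite{SV}, but as far as we know the
question of torsion has remained open. We settle it in this paper.

\begin{thm}[Theorem~\ref{thm.main}]\label{thm.intro}
Let $X$ be a compact complex manifold or a smooth quasi-projective complex
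variety, and let $p$ be a prime. Then $\HH^*(X^{[3]};\Z)$ has $p$-torsion if and
only if $\HH^*(X;\Z)$ has $p$-torsion.
\end{thm}

The projective case of the problem is now complete.

\begin{thm}[Corollary~\ref{cor.all}]\label{thm.introall}
Let $X$ be a smooth projective complex variety with torsion-free cohomology.
Whenever $X^{[a]}$ is smooth, it has torsion-free cohomology.
\end{thm}

The difficult prime is $p=3$. Transfer arguments give nothing there, and
$\Sym^3X$ does have $3$-torsion, already for $X=\PP^2$. We show that the
$3$-torsion of the symmetric cube comes from the small diagonal, through the
powers of a generator $b$ of $\HH^4(B\mathfrak S_3;\Z_{(3)})$. We then show
that, away from the punctual locus, $b$ is the second Chern class of the
tautological bundle. This bundle extends across the punctual locus, and that
forces the torsion to vanish on $X^{[3]}$.

The idea of comparing the Hilbert scheme with the symmetric product along the
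exceptional divisor is taken from \cite{Totaro16}. Our argument treats
$(a,p)=(2,2)$ and $(a,p)=(3,3)$ together, so it reproves Totaro's theorem on
$X^{[2]}$ along the way. It says nothing about the singular Hilbert schemes,
and it does not compute the torsion subgroup when $X$ has torsion.

In Section~\ref{sec.setup} we describe the setup and dispose of the two easy
parts of Theorem~\ref{thm.intro}. Sections~\ref{sec.key} and~\ref{sec.exc} are
the technical core. The first shows that torsion classes of the symmetric
product become boundaries on the Hilbert scheme (cf.~Theorem~\ref{thm.kill}),
and the second shows that the exceptional divisor carries no torsion
(cf.~Proposition~\ref{prop.E}). The main result is proved in
Section~\ref{sec.main}, and Section~\ref{sec.examples} gives consequences and
examples.

\subsection*{Notation}
Throughout, $X$ has dimension $n\geq1$ and is either a compact complex manifold
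or a smooth quasi-projective complex variety. We assume that $X$ is connected.
This is harmless, since the Hilbert cube of a disjoint union is a disjoint
union of products of Hilbert schemes of at most three points. In the
non-algebraic case $X^{[a]}$ denotes the Douady space.

We say that a space \emph{has no $p$-torsion} if its integral cohomology has
none. All the cohomology groups below are finitely generated in each degree. So
a space has no $p$-torsion exactly when its cohomology over $\Z_{(p)}$ is free,
and a class is torsion exactly when it vanishes over $\Q$. We write $\of^{[a]}$
for the tautological bundle on $X^{[a]}$, whose fibre at $\xi$ is
$\HH^0(\xi,\of_\xi)$.

\section{Setup and two easy cases}\label{sec.setup}

\subsection{The Hilbert--Chow morphism}\label{subsec.HC}
Fix $a\in\{2,3\}$ and put
\[
Y=X^{[a]},\qquad S=\Sym^aX,\qquad \pi\colon Y\to S,
\]
where $\pi$ is the Hilbert--Chow morphism. The space $Y$ is a connected complex
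manifold, and $\pi$ is proper. Let $\Delta\subset D\subset S$ be the small and
the big diagonal. We identify $\Delta$ with $X$, and use the same letter for the
diagonal in a power of $X$. Set
\[
P=\pi^{-1}(\Delta)\ \subset\ E=\pi^{-1}(D)\ \subset\ Y .
\]
We call $P$ the \emph{punctual locus} and $E$ the \emph{exceptional divisor}.
The map $\pi$ is an isomorphism over $S\setminus D$.

If $a=2$, then $D=\Delta$ and $E=P=\PP(T_X)$. If $a=3$, then
$(x,y)\mapsto 2x+y$ is a homeomorphism $(X\times X,\Delta)\to(D,\Delta)$. Over
the complement of $\Delta$, it identifies $E\to D$ with the projective bundle
$\PP(T_X)\times X\to X\times X$.

We shall use two standard facts, both of which follow from proper base change.
Here $R$ is any coefficient ring.
\begin{enumerate}
\item[(F1)] Let $f\colon T'\to T$ be proper and let $A\subset T$ be closed. Then
$\HH^*(T',f^{-1}A;R)$ depends only on $(T,A)$ and on the restriction of $f$ over
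$T\setminus A$. In particular $\pi^*\colon\HH^*(S,D;R)\to\HH^*(Y,E;R)$ is an
isomorphism.
\item[(F2)] Let a finite group $G$ act on $T$, and let $A\subset T$ be closed and
invariant. If the orders of the stabilisers of the points of $T\setminus A$ are
invertible in $R$, then the natural map
$\HH^*(T/G,A/G;R)\to\HH^*_G(T,A;R)$ is an isomorphism.
\end{enumerate}

\begin{lemma}\label{lem.rational}
The restriction $\HH^*(S;\Q)\to\HH^*(\Delta;\Q)$ is surjective, and both maps
\[
\HH^*(S,\Delta;\Q)\longrightarrow\HH^*(S;\Q)\xrightarrow{\ \pi^*\ }\HH^*(Y;\Q)
\]
are injective.
\end{lemma}

\begin{proof}
For $u\in\HH^*(X;\Q)$, the invariant class $\sum_i\mathrm{pr}_i^*u$ on $X^a$
descends to $S$ and restricts to $au$ on $\Delta$. This gives the surjectivity,
and hence the injectivity of the first map. The space $S$ is an oriented
rational homology manifold and $\pi$ is proper of degree one, so
$\pi_*\pi^*=\mathrm{id}$.
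\end{proof}

\subsection{Easy case I: the primes different from \texorpdfstring{$a$}{a}}
These primes are handled by the nested Hilbert scheme. Its description as a
blow-up is well known, see \cite{ES} for surfaces and \cite{SV} for $a=3$. We
recall the little that we need.

\begin{lemma}\label{lem.transfer}
Let $a\in\{2,3\}$ and let $p\neq a$ be a prime. If $X$ and $X^{[a-1]}$ have no
$p$-torsion, then neither does $X^{[a]}$.
\end{lemma}

\begin{proof}
Let $Z\subset X\times X^{[a-1]}$ be the universal subscheme. It is smooth and has
no $p$-torsion, since $Z\cong X$ for $a=2$ and $Z\cong\Bl_\Delta(X\times X)$ for
$a=3$. By the blow-up formula, $B=\Bl_Z(X\times X^{[a-1]})$ has no $p$-torsion.

The two projections from $B$ give subschemes $\Gamma,\mathcal Z\subset B\times X$,
finite and flat over $B$ of degrees $1$ and $a-1$. The image of the ideal
$\mathcal I_{\mathcal Z}$ in $\of_\Gamma\cong\of_B$ is the invertible ideal
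$\mathcal L=\mathcal I_Z\cdot\of_B$. So the subscheme $W$ defined by
$\mathcal I_{\mathcal Z}\cap\mathcal I_\Gamma$ fits in an exact sequence
\[
0\to\mathcal L\to\of_W\to\of_{\mathcal Z}\to0,
\]
and it is finite and flat of degree $a$ over $B$. It defines a proper morphism
$f\colon B\to X^{[a]}$, of degree $a$. As $f_*f^*$ is multiplication by $a$, the
map $f^*$ is injective over $\Z_{(p)}$.
\end{proof}

\subsection{Easy case II: the torsion of \texorpdfstring{$X$}{X} survives}

\begin{lemma}\label{lem.converse}
For $a\in\{2,3\}$ and all $k$, the group $\Tors\HH^k(X;\Z)$ embeds in
$\HH^k(X^{[a]};\Z)$.
\end{lemma}

\begin{proof}
We may assume $0<k<2n$, since $X$ has no torsion in the other degrees. Choose a
topological abelian group as a model of $K(\Z,k)$. A map $X\to K(\Z,k)$ extends
additively to $S$. Composing with $\pi$, we get a homomorphism
$\mu\colon\HH^k(X;\Z)\to\HH^k(Y;\Z)$.

Let $X^\circ$ be the complement of $a-1$ distinct points of $X$, and let
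$\iota\colon X^\circ\to Y$ be the map that adds these points. Then
$\iota^*\mu(u)=u|_{X^\circ}$. Restriction to $X^\circ$ is injective in degree
$k<2n$, so $\mu$ is injective.
\end{proof}

\section{The key construction}\label{sec.key}

In this section and the next we take
\[
a=p\in\{2,3\},\qquad R=\Z_{(p)},\qquad G=\mathfrak S_p ,
\]
and we assume that $X$ has no $p$-torsion. Cohomology has coefficients in $R$
unless we say otherwise. Let $\rho$ be the permutation representation of $G$ on
$\C^p$. Then
\begin{equation}\label{eq.BG}
\HH^*(BG)=R[b]/(pb),\qquad b=c_{p-1}(\rho)\in\HH^{2p-2}(BG).
\end{equation}
Indeed, let $C\subset G$ be the subgroup of order $p$, so that
$\HH^*(BC)=R[t]/(pt)$ with $\deg t=2$. If $p=2$, then $G=C$ and $b=t$. If $p=3$,
then $\HH^*(BG)$ is the subring of $\HH^*(BC)$ fixed by $t\mapsto-t$, and $b$
restricts to $-t^2$.

\subsection{Torsion on the symmetric product}
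The stabilisers of $G$ on $X^p\setminus\Delta$ have order prime to $p$. So by
(F2) we can identify $\HH^*(S,\Delta)$ with $\HH^*_G(X^p,\Delta)$.

The next lemma combines the description of the cohomology of wreath products,
due to Steenrod and Nakaoka \cite{Nakaoka}, with the usual localisation argument
(cf.~\cite{Quillen}).

\begin{lemma}\label{lem.wreath}
Every torsion class in $\HH^{k}(S,\Delta)=\HH^{k}_G(X^p,\Delta)$ lies in the
image of the connecting map $\HH^{k-1}_G(\Delta)\to\HH^{k}_G(X^p,\Delta)$.
\end{lemma}

\begin{proof}
Let $K_\bullet$ be the cellular chain complex, over $R$, of a finite CW complex
homotopy equivalent to $X$. Then $\HH^*_C(X^p)$ is the hypercohomology of $C$
with coefficients in the dual of $K_\bullet^{\otimes p}$. Since $\HH_*(X)$ is
free, there is a quasi-isomorphism $\HH_*(X)\to K_\bullet$. Its $p$-th tensor
power is a $C$-equivariant quasi-isomorphism. Hence
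\[
\HH^*_C(X^p)\cong\HH^*\bigl(C,\HH^*(X)^{\otimes p}\bigr)
\]
as modules over $R[t]/(pt)$.

A homogeneous basis of $\HH^*(X)$ splits $\HH^*(X)^{\otimes p}$ into copies of
the free module $R[C]$, of the trivial module and, if $p=2$, of the sign module.
Up to shifts, these have cohomology
\[
R\ \text{ (in degree zero)},\qquad R[t]/(pt),\qquad \mathbb F_2[t],
\]
respectively. In each case multiplication by $t$ is injective on the torsion
subgroup. So the same holds for $\HH^*_C(X^p)$.

Now let $\beta\in\HH^k_G(X^p,\Delta)$ be torsion, and let $\beta'$ be its image in
$\HH^k_C(X^p)$. The group $C$ acts freely off $\Delta$, so $\HH^*_C(X^p,\Delta)$
vanishes in large degrees. Thus $\beta'$ is a torsion class killed by a power of
$t$, and therefore $\beta'=0$. The index of $C$ in $G$ is invertible in $R$, so
$\beta$ maps to zero in $\HH^k_G(X^p)$. The lemma follows from the exact sequence
of the pair.
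\end{proof}

\subsection{The tautological bundle}
Consider the fibre product of topological spaces
\[
\wt Y=Y\times_SX^p,
\]
with its action of $G$ and its quotient map $q\colon\wt Y\to Y$. Put
$\wt P=q^{-1}(P)$ and $\wt U=\wt Y\setminus\wt P$. The map $\wt P\to P$ is a
homeomorphism, and $G$ acts trivially on $\wt P$. The stabilisers on $\wt U$ have
order prime to $p$, so (F2) gives
\begin{equation}\label{eq.rel}
\HH^*(Y,P)=\HH^*_G(\wt Y,\wt P).
\end{equation}
The pullback $q^*\of^{[p]}$ is a $G$-equivariant vector bundle on $\wt Y$. Its
equivariant Chern classes are the pullbacks of the Chern classes of $\of^{[p]}$.
We set
\[
c=c_{p-1}(\of^{[p]})\in\HH^{2p-2}(Y).
\]

\begin{lemma}\label{lem.chern}
The classes $q^*c$ and $b$ have the same image in $\HH^{2p-2}_G(\wt U)$.
\end{lemma}

\begin{proof}
Evaluating a function at the $p$ ordered points gives an equivariant map
\[
\mathrm{ev}\colon q^*\of^{[p]}\longrightarrow\of\otimes\rho .
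\]
If $p=2$, then $\wt U=X^2\setminus\Delta$ and $\mathrm{ev}$ is an isomorphism
over $\wt U$. This proves the lemma in that case.

Let $p=3$. Near a subscheme with cycle $2x+y$, where $x\neq y$, the space $Y$ is
isomorphic to an open subset of $X^{[2]}\times X$. Moreover
$X^{[2]}\times_{\Sym^2X}X^2$ is homeomorphic to $\Bl_\Delta(X^2)$. So $\wt U$ is
the blow-up of $X^3\setminus\Delta$ along the three pairwise diagonals, which
are disjoint there. Let
\[
F=F_{12}\sqcup F_{23}\sqcup F_{31}\subset\wt U
\]
be the exceptional divisor of this blow-up.

Near a point of $F_{12}$, the functions on the length two part of the subscheme
have a basis $1,z$, where $z$ is a suitable coordinate on $X$. On this part
$\mathrm{ev}$ has matrix
\[
\begin{pmatrix}1&z(x_1)\\ 1&z(x_2)\end{pmatrix},
\]
and $z(x_1)-z(x_2)$ is a local equation of $F_{12}$. Hence, near $F_{12}$, the
image of $\mathrm{ev}$ consists of the triples $(f_1,f_2,f_3)$ such that
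$f_1-f_2$ vanishes on $F_{12}$. Using the differences $f_1-f_2$, $f_2-f_3$,
$f_3-f_1$ on the three components of $F$, we obtain an equivariant exact sequence
\[
0\to q^*\of^{[3]}\to\of\otimes\rho\to\of_F\otimes\sgn\to0
\]
on $\wt U$, where $\sgn$ is the sign character.

The fibre product of $\of\otimes\rho$ and $\of\otimes\sgn$ over
$\of_F\otimes\sgn$ is an equivariant vector bundle. It is an extension of
$\of\otimes\sgn$ by $q^*\of^{[3]}$. It is also an extension of $\of\otimes\rho$
by $\of(-F)\otimes\sgn$. By \eqref{eq.BG} we have $\HH^2(BG)=\HH^6(BG)=0$, so
$c_1(\sgn)=0$ and the total Chern class of $\rho$ is $1+b$. The Whitney formula
now gives
\[
1+c_1(q^*\of^{[3]})+c_2(q^*\of^{[3]})+c_3(q^*\of^{[3]})=(1+b)(1-[F])
\]
in $\HH^*_G(\wt U)$. The term of degree four on the right is $b$.
\end{proof}

\subsection{Main technical result}
We denote by $\delta\colon\HH^{k-1}(P)\to\HH^k(Y,P)$ the connecting map of the
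pair $(Y,P)$.

\begin{theorem}\label{thm.kill}
Let $\beta\in\HH^k(S,\Delta)$ be a torsion class. Then
$\pi^*\beta\in\HH^k(Y,P)$ lies in the image of $\delta$. In particular, it maps
to zero in $\HH^k(Y)$.
\end{theorem}

\begin{proof}
Consider the equivariant connecting map
\[
\delta_G\colon\HH^{k-1}_G(\wt P)\to\HH^k_G(\wt Y,\wt P).
\]
Under \eqref{eq.rel}, its composition with
$q^*\colon\HH^{k-1}(P)\to\HH^{k-1}_G(\wt P)$ is $\delta$. We identify
$\HH^*(\Delta)$ and $\HH^*(P)$ with subrings of $\HH^*_G(\Delta)$ and
$\HH^*_G(\wt P)$.

Since $G$ acts trivially on $\Delta$ and $\HH^*(\Delta)$ is free, we have
$\HH^*_G(\Delta)=\HH^*(\Delta)\otimes\HH^*(BG)$. We apply
Lemma~\ref{lem.wreath}, and pull back along the equivariant map of pairs
$(\wt Y,\wt P)\to(X^p,\Delta)$. This gives
\begin{equation}\label{eq.boundary}
\pi^*\beta=\delta_G\Bigl(\sum_j u_j\,b^j\Bigr)
\end{equation}
for some classes $u_j\in\HH^*(P)$.

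Put $z=b-q^*c\in\HH^{2p-2}_G(\wt Y)$. We claim that
\begin{equation}\label{eq.ideal}
\delta_G\bigl(\gamma\cdot z|_{\wt P}\bigr)=0
\qquad\text{for all }\gamma\in\HH^*_G(\wt P).
\end{equation}
We compute with the Borel construction $T\mapsto T_G$, using a finite-dimensional
approximation of $EG$ that is accurate in the degrees involved. By
Lemma~\ref{lem.chern}, the class $z$ lifts to a class
$\bar z\in\HH^{2p-2}(\wt Y_G,\wt U_G)$. The class $\gamma$ extends to a class
$\gamma'$ on some open neighbourhood $N$ of the closed subset
$\wt P_G\subset\wt Y_G$. By excision,
\[
\gamma'\cdot\bar z\ \in\ \HH^*(N,N\setminus\wt P_G)=\HH^*(\wt Y_G,\wt U_G).
\]
The image of this class in $\HH^*_G(\wt Y)$ restricts to $\gamma\cdot z|_{\wt P}$
on $\wt P$. This proves \eqref{eq.ideal}.

In $\HH^*_G(\wt P)$, the difference $b^j-(c|_P)^j$ is a multiple of $z|_{\wt P}$.
So \eqref{eq.boundary} and \eqref{eq.ideal} give
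\[
\pi^*\beta=\delta\Bigl(\sum_ju_j\,(c|_P)^j\Bigr). \qedhere
\]
\end{proof}

\section{The exceptional divisor}\label{sec.exc}

We keep the assumptions of Section~\ref{sec.key}. Our aim is to show that $E$ has
no $p$-torsion.

\subsection{The punctual fibre}
Local coordinates on $X$ show that $P\to\Delta$ is a locally trivial bundle. Its
fibre $H_0$ parametrises the subschemes of $\C^n$ of length $p$ supported at the
origin.

\begin{lemma}\label{lem.fibre}
The group $\HH^*(H_0;\Z)$ is free and concentrated in even degrees. The ring
$\HH^*(H_0;\Q)$ is generated by the Chern classes of $\of^{[p]}$. If $p=3$, then
$H_0$ has the same Betti numbers as $\Gr(2,n+1)$.
\end{lemma}

\begin{proof}
If $n=1$, then $H_0$ is a point. If $p=2$, then $H_0=\PP^{n-1}$ and $\of^{[2]}$
restricts to $\of\oplus\of(1)$. So we assume $p=3$ and $n\geq2$.

Let $\mathfrak m\subset\C[z_1,\dots,z_n]$ be the ideal of the origin. On $H_0$ we
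have $\of^{[3]}=\of\oplus\mathcal F$, where $\mathcal F$ has fibre
$\mathfrak m/I$ at the ideal $I$. The ideals containing $\mathfrak m^2$ form a
closed subset $\mathbb G\cong\Gr(2,n)$, on which $\mathcal F$ is the tautological
quotient of $\mathfrak m/\mathfrak m^2$. The open complement $V$ consists of the
curvilinear ideals. After a permutation of the coordinates, these have the form
\begin{equation}\label{eq.chart}
I=\bigl(z_1^3,\ z_i-\alpha_iz_1-\beta_iz_1^2 \ :\ 2\leq i\leq n\bigr).
\end{equation}
The tangent direction makes $V$ the total space of a vector bundle of rank $n-1$
over $\PP^{n-1}$, with fibre coordinates $\beta_i$. Its zero section $\Sigma$
parametrises the subschemes contained in a line.

Both $\HH^*_c(V;\Z)$ and $\HH^*(\mathbb G;\Z)$ are free and concentrated in even
degrees. So there is an exact sequence
\[
0\to\HH^*_c(V;\Z)\to\HH^*(H_0;\Z)\to\HH^*(\mathbb G;\Z)\to0 .
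\]
This proves the first statement. It also proves the last one, because
$\Gr(2,n+1)$ has a decomposition with the same two pieces: a copy of $\Gr(2,n)$,
and a vector bundle of rank $n-1$ over $\PP^{n-1}$.

Let $A\subset\HH^*(H_0;\Q)$ be the subring generated by the Chern classes of
$\mathcal F$. It surjects onto $\HH^*(\mathbb G;\Q)$, so it remains to show that
it contains $\HH^*_c(V;\Q)$. The functions $z_1,\dots,z_n$ define a map
$\varphi\colon\of^{\oplus n}\to\mathcal F$, which is surjective along
$\mathbb G$. In the chart \eqref{eq.chart} it has matrix
\[
\begin{pmatrix}1&\alpha_2&\cdots&\alpha_n\\ 0&\beta_2&\cdots&\beta_n\end{pmatrix}.
\]
So $\varphi$ drops rank exactly along $\Sigma$. It does so transversally, in the
expected codimension $n-1$, and inside the smooth open set $V$. By the
Thom--Porteous formula \cite[\S14.4]{Fulton}, the Thom class
$\tau\in\HH^{2n-2}_c(V;\Q)$ of $\Sigma$ belongs to $A$.

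Finally, $\mathcal F|_\Sigma=\of(1)\oplus\of(2)$, so $c_1(\mathcal F)$ restricts
to three times the hyperplane class of $\Sigma=\PP^{n-1}$. By the Thom
isomorphism, the classes $\tau\cdot c_1(\mathcal F)^i$ with $0\leq i<n$ span
$\HH^*_c(V;\Q)$.
\end{proof}

\subsection{The punctual locus and the whole divisor}

\begin{lemma}\label{lem.P}
The restriction $\HH^*(Y;\Q)\to\HH^*(P;\Q)$ is surjective. The $R$-module
$\HH^*(P)$ is free, and isomorphic to $\HH^*(X)\otimes\HH^*(H_0)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem.fibre} and the Leray--Hirsch theorem, the ring $\HH^*(P;\Q)$ is
generated by $\HH^*(\Delta;\Q)$ and by the Chern classes of $\of^{[p]}$. All of
these classes extend to $Y$, the former by Lemma~\ref{lem.rational}. This proves
the first statement.

The monodromy of $P\to\Delta$ is trivial on $\HH^*(H_0;\Q)$. It is therefore
trivial on the free module $\HH^*(H_0)$. So the Leray spectral sequence over $R$
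has $E_2=\HH^*(X)\otimes\HH^*(H_0)$, which is free. It degenerates over $\Q$, and
hence also over $R$.
\end{proof}

\begin{proposition}\label{prop.E}
The $R$-module $\HH^*(E)$ is free. If $p=3$, there is an exact sequence
\begin{equation}\label{eq.E}
0\to\bigoplus_{i=0}^{n-1}\HH^{k-2i}(X\times X,\Delta)\to\HH^k(E)\to\HH^k(P)\to0
\end{equation}
for every $k$.
\end{proposition}

\begin{proof}
If $p=2$, then $E=P$ and we are done by Lemma~\ref{lem.P}. Let $p=3$. By (F1) and
the description of $E$ in \S\ref{subsec.HC}, we may compute $\HH^*(E,P)$ on the
projective bundle $\PP(T_X)\times X$ over $X\times X$. This gives
\[
\HH^k(E,P)\cong\bigoplus_{i=0}^{n-1}\HH^{k-2i}(X\times X,\Delta).
\]
The module $\HH^*(X\times X,\Delta)$ is the kernel of the split surjection
$\HH^*(X\times X)\to\HH^*(\Delta)$, so it is free. Hence $\HH^*(E,P)$ is free.

By Lemma~\ref{lem.P}, the connecting map $\HH^*(P)\to\HH^{*+1}(E,P)$ vanishes
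over $\Q$. Its target is free, so it is zero. This gives \eqref{eq.E}, and both
outer terms of that sequence are free.
\end{proof}

\section{Cohomology of Hilbert cubes}\label{sec.main}

We can now put the pieces together.

\begin{proposition}\label{prop.wild}
Let $p\in\{2,3\}$. If $X$ has no $p$-torsion, then neither does $X^{[p]}$.
\end{proposition}

\begin{proof}
We work over $R=\Z_{(p)}$. Let $\alpha\in\HH^k(Y)$ be a torsion class. By
Proposition~\ref{prop.E} it restricts to zero on $E$, so it comes from
$\HH^k(Y,E)$. By (F1), this group is $\HH^k(S,D)$. Consider the commutative
diagram
\[
\begin{array}{ccccc}
\HH^k(S,D)&\longrightarrow&\HH^k(S,\Delta)&\longrightarrow&\HH^k(S)\\[2pt]
\big\downarrow{\scriptstyle\cong}&&\big\downarrow{\scriptstyle\pi^*}&&
\big\downarrow{\scriptstyle\pi^*}\\[2pt]
\HH^k(Y,E)&\longrightarrow&\HH^k(Y,P)&\longrightarrow&\HH^k(Y).
\end{array}
\]
It shows that $\alpha$ is the image of a class $\beta\in\HH^k(S,\Delta)$. Since
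$\alpha$ vanishes over $\Q$, so does $\beta$, by Lemma~\ref{lem.rational}. Thus
$\beta$ is torsion, and Theorem~\ref{thm.kill} gives $\alpha=0$.
\end{proof}

\begin{theorem}\label{thm.main}
Let $a\in\{2,3\}$ and let $p$ be any prime. Then $X^{[a]}$ has $p$-torsion if and
only if $X$ has $p$-torsion.
\end{theorem}

\begin{proof}
If $X$ has $p$-torsion, then so does $X^{[a]}$, by Lemma~\ref{lem.converse}.
Suppose that $X$ has none.

For $a=2$, we apply Proposition~\ref{prop.wild} if $p=2$, and
Lemma~\ref{lem.transfer} if $p\neq2$. So $X^{[2]}$ has no $p$-torsion. For $a=3$,
we apply Proposition~\ref{prop.wild} if $p=3$. If $p\neq3$, we apply
Lemma~\ref{lem.transfer} together with the case $a=2$.
\end{proof}

\begin{corollary}\label{cor.all}
Let $X$ be a smooth projective complex variety with torsion-free cohomology. If
$X^{[a]}$ is smooth, then it has torsion-free cohomology.
\end{corollary}

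\begin{proof}
Smoothness means that $n\leq2$ or $a\leq3$ \cite{Cheah98}. All symmetric products
of a smooth projective curve have torsion-free cohomology \cite{Macdonald}. If
$X$ is a smooth projective surface with torsion-free cohomology, then so are the
cohomology groups of every $X^{[a]}$ \cite{Totaro20}. The remaining cases are
Theorem~\ref{thm.main}.
\end{proof}

\section{Consequences and examples}\label{sec.examples}

In this section $Y=X^{[3]}$ and $S=\Sym^3X$. We write
\[
h(t)=\sum_kb_k(X)\,t^k
\]
for the Poincar\'e polynomial of $X$. We write $[n]$ and $\genfrac[]{0pt}{}{n}{2}$
for the Gaussian integer and the Gaussian binomial coefficient in the variable
$t^2$. These are the Poincar\'e polynomials of $\PP^{n-1}$ and of $\Gr(2,n)$.

\begin{corollary}\label{cor.groups}
Assume that $X$ has torsion-free cohomology. Then $\HH^k(X^{[3]};\Z)$ is free, and
its rank is the coefficient of $t^k$ in
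\begin{equation}\label{eq.betti}
\frac{h(t)^3+3h(t)h(-t^2)+2h(t^3)}{6}+\bigl([n]-1\bigr)h(t)^2
+t^4\genfrac[]{0pt}{}{n}{2}h(t).
\end{equation}
Moreover, with integer coefficients, there are exact sequences
\begin{equation}\label{eq.MV}
0\to\frac{\HH^k(S)}{\Tors\HH^k(S)}\to\HH^k(X^{[3]})\oplus\HH^k(X\times X)
\to\HH^k(E)\to\Tors\HH^{k+1}(S)\to0 .
\end{equation}
\end{corollary}

\begin{proof}
Freeness is Theorem~\ref{thm.main}. By (F1) there is a Mayer--Vietoris sequence
\[
\cdots\to\HH^k(S)\to\HH^k(Y)\oplus\HH^k(D)\to\HH^k(E)\to\HH^{k+1}(S)\to\cdots,
\]
where $D\cong X\times X$. The first map has a free target, and it is injective
over $\Q$ by Lemma~\ref{lem.rational}. So its kernel is $\Tors\HH^k(S)$. This
gives \eqref{eq.MV}.

The first term of \eqref{eq.betti} is the Poincar\'e polynomial of $S$. By
\eqref{eq.E} and Lemmas~\ref{lem.fibre} and~\ref{lem.P}, the Poincar\'e
polynomial of $E$ is
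\[
[n]\,(h^2-h)+\genfrac[]{0pt}{}{n+1}{2}\,h .
\]
We conclude from \eqref{eq.MV} and the identity
$\genfrac[]{0pt}{}{n+1}{2}=[n]+t^4\genfrac[]{0pt}{}{n}{2}$.
\end{proof}

The Betti numbers \eqref{eq.betti} are not new, see \cite{Cheah96,Gottsche}. What
is new is that they determine the integral cohomology groups.

\begin{remark}
The last term of \eqref{eq.MV} is usually nonzero. The homology of $\Sym^3X$
depends only on the homology of $X$ \cite{Dold}, and the symmetric cube of a
sphere of dimension at least three has $3$-torsion, see \cite{Milgram}. It
follows that $\Sym^3X$ has $3$-torsion for every projective $X$ with $n\geq2$.
The sequence \eqref{eq.MV} shows that all the torsion of the symmetric cube is a
quotient of the cohomology of the exceptional divisor.
\end{remark}

\begin{example}[Complete intersections]
A smooth complete intersection in projective space has torsion-free cohomology,
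by the Lefschetz hyperplane theorem and Poincar\'e duality. So the same is true
of its Hilbert cube. For a cubic threefold we have
$h(t)=1+t^2+10t^3+t^4+t^6$, and $\HH^k(X^{[3]};\Z)\cong\Z^{b_k}$ with
$b_k=b_{18-k}$ and
\[
\begin{array}{c|cccccccccc}
k&0&1&2&3&4&5&6&7&8&9\\ \hline
b_k&1&0&2&10&6&30&55&70&158&190
\end{array}
\]
\end{example}

\begin{example}[Complex tori]
If $X$ is a complex torus of any dimension, algebraic or not, then $X^{[3]}$ has
torsion-free cohomology. Its Betti numbers are given by \eqref{eq.betti} with
$h(t)=(1+t)^{2n}$.
\end{example}

\begin{example}[Manifolds with torsion]
Theorem~\ref{thm.main} applies one prime at a time. Let $X$ be the product of
$\PP^1$ with a classical Godeaux surface, whose torsion is $5$-primary. Then
$X^{[3]}$ has $5$-torsion, and no torsion at any other prime.
\end{example}

\end{document}
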